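\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\AR}{AR}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\calR{\mathcal{R}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\title{The structure of spaces of matrices with bounded rank\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calV$ be a linear space of matrices of rank at most $r$ over a field $\K$.
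The classical theorems say that $\calV$ lies in a compression space of rank $r$ if its dimension is nearly as large as possible.
We prove a structure theorem that needs no assumption on the dimension of $\calV$, on the size of the matrices or on the field.
If $\#\K>r$, then a subspace of codimension at most $r$ in $\calV$ lies in a compression space of rank $r$, and this bound is optimal.
Over every field, the same holds with codimension $O(r^{3/2}\sqrt{\log r})$.
We also show that, over every field, the whole of $\calV$ lies in a compression space of rank less than $2r$.
This removes the cardinality assumption from Flanders's basic decomposition with no loss.
It implies that the slice rank of a trilinear form over any finite field is at most three times its analytic rank.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\K$ be a field. A linear subspace of $\Mat_{n,p}(\K)$ is an \textbf{$\overline{r}$-space} when none of its matrices has rank greater than $r$.
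The obvious examples are the spaces $\calR(s,t)$, with $s+t=r$, of all matrices whose non-zero entries lie in the first $s$ rows or in the first $t$ columns.
The spaces equivalent to these are the \textbf{compression spaces} of rank $r$, and their subspaces are called \textbf{$r$-decomposable}.
The alternating matrices of odd size $r+1$ form an $\overline{r}$-space that is not $r$-decomposable.
The central question of the subject is how far an $\overline{r}$-space can depart from the obvious examples.

Answers have been obtained at the two ends of the range. For $r\leq 4$ and suitable fields there are complete lists, due to Atkinson and Lloyd \cite{ALprim}, Atkinson \cite{Atk}, Eisenbud and Harris \cite{EH}, and Huang and Landsberg \cite{HL}. For large $r$, the examples come in continuous families \cite{EH}, and a list is not expected.

At the other end are the spaces of large dimension. Assume that $n\geq p$.
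Then $\dim\calV\leq nr$, by theorems of Dieudonn\'e \cite{Dieu}, Flanders \cite{Fla} and Meshulam \cite{Mes}.
Atkinson and Lloyd \cite{ALlarge} and Beasley \cite{Bea} proved, for $\#\K>r$, that $\calV$ is $r$-decomposable if its dimension is close to $nr$.
De Seguins Pazzis \cite{dSP1,dSP2} extended this to all fields, with a few exceptional spaces, and reached dimensions about $2(n-p+r)$ below the maximum.
It was conjectured in \cite{dSP1} that, for square matrices, $r$-decomposability persists down to the least dimension of a compression space of rank $r$.
This was disproved in \cite{dSP2}, where counter-examples appear just below the range that is treated there.

Two general facts are known about the spaces in between, and both were obtained for $\#\K>r$.
The first is Flanders's decomposition \cite{Fla}: every $\overline{r}$-space is $2r$-decomposable.
Over $\F_q$, Moshkovitz and Zhu \cite{MZ2} have recently obtained the same conclusion with $2qr/(q-1)$ in place of $2r$, which is $4r$ over $\F_2$.
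The second is the reduction of Atkinson and Lloyd \cite{ALprim}: every $\overline{r}$-space is built from full rows, full columns and a \emph{primitive} block, whose size is bounded in terms of $r$.
This leaves the primitive block undescribed, and that block can have dimension as large as $r(r+1)/2$.

We are thus led to the following problems.
\begin{enumerate}[(1)]
\item How many linear conditions must be imposed on an \emph{arbitrary} $\overline{r}$-space to make it $r$-decomposable?
\item Does Flanders's decomposition hold over all fields?
\end{enumerate}
We give the optimal general bound in the first problem when $\#\K>r$, and a subquadratic bound over all fields.
In particular, the conclusion of the conjecture of \cite{dSP1} holds for every $\overline{r}$-space, whatever its dimension, on a subspace of small codimension.
We answer the second problem in the affirmative.

\subsection{Further notation}

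All vector spaces have finite dimension. We view matrices as operators, and we write $\calL(E,F)$ for the space of linear maps from $E$ to $F$.
Let $\calV$ be a linear subspace of $\calL(E,F)$. Its \textbf{rank} $\rk\calV$ is the greatest rank of its elements.
If $\K$ is finite, its \textbf{mean rank} $\mrk\calV$ is the average of the ranks of all its elements.
For $y\in E$, we set $\calV y:=\{My\mid M\in\calV\}$.

A \textbf{cover} of $\calV$ is a pair of linear subspaces $G\subset E$ and $H\subset F$ such that $M(G)\subset H$ for all $M\in\calV$.
Its \textbf{size} is $\codim G+\dim H$, and we denote by $\nu(\calV)$ the least size of a cover.
For any integer $k$, we call $\calV$ $k$-decomposable when $\nu(\calV)\leq k$; this agrees with the definition above.
The number $\nu(\calV)$ is also known as the non-commutative rank of $\calV$ \cite{FR}.

Given $A$ and $B$ in $\calL(E,F)$, we denote the operators induced by $B$ as follows:
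$$B_A:\Ker A\to F,\qquad B^A:E\to F/\im A,\qquad B_A^A:\Ker A\to F/\im A.$$
We also set $\calV_A:=\{B_A\mid B\in\calV\}$ and $\calV^A:=\{B^A\mid B\in\calV\}$.

\subsection{Main results}

\begin{theo}[Structure theorem]\label{structure}
Let $\K$ be an arbitrary field, $r$ be a positive integer, and $\calV$ be an $\overline{r}$-subspace of $\Mat_{n,p}(\K)$.
\begin{enumerate}[(a)]
\item If $\#\K>r$, then $\calV$ has an $r$-decomposable subspace of codimension at most $r$.
\item In any case, $\calV$ has an $r$-decomposable subspace of codimension at most $20\,r^{3/2}\sqrt{\log_2(2r)}$.
\end{enumerate}
\end{theo}

The bound in (a) is attained, over every field, for every even $r\geq 6$.
In (b), what matters is that the bound is $o(r^2)$: a quadratic bound could be met by discarding the primitive block altogether.
Thus, over any field, every $\overline{r}$-space whose dimension has order at least $r^2$, primitive or not, has all but a vanishing proportion of its dimension inside one compression space of rank $r$.

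Here is the answer to the second problem.

\begin{theo}[Decomposition theorem]\label{decomp}
Let $\K$ be an arbitrary field and $r$ be a positive integer.
Every $\overline{r}$-subspace of $\Mat_{n,p}(\K)$ is $(2r-1)$-decomposable.
Moreover, if $\K$ is finite, then every linear subspace $\calV$ of $\Mat_{n,p}(\K)$ satisfies
$$\nu(\calV)\leq 2\mrk\calV.$$
\end{theo}

There are two familiar reasons why $\nu(\calV)$ may be almost twice the rank of $\calV$.
Over $\F_2$, the rank can nearly double when the field is extended. Over any field, $\nu(\calV)$ can be nearly twice the rank over the algebraic closure.
The bound $4r$ of \cite{MZ2} is the product of these two losses. Theorem \ref{decomp} shows that they do not multiply.
The factor $2$ is optimal over every field, and the value $2r-1$ is attained over $\F_2$ whenever $r$ is a power of $2$.

The main step towards Theorem \ref{structure}(b) is the following result, which trades codimension against the size of the cover.

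\begin{theo}[Approximation theorem]\label{approx}
Let $\K$ be a finite field, $r$ be a positive integer, and $\calV$ be an $\overline{r}$-subspace of $\Mat_{n,p}(\K)$.
Set $m:=\lceil 2\log_2(2r)\rceil$. Then, for every positive integer $j$, there is a linear subspace $\calW$ of $\calV$ such that
$$\codim_\calV\calW\leq (j+m)r+m\qquad\text{and}\qquad \nu(\calW)\leq r+3+\frac{(m+2)r}{j}\cdot$$
\end{theo}

So, for $0<\varepsilon\leq 1$, a cover of size $(1+\varepsilon)r+3$ is reached in codimension $O(\varepsilon^{-1}r\log (2r))$, even over $\F_2$.

Finally, let $T$ be a trilinear form on $X\times Y\times Z$, over $\F_q$.
Its \textbf{slice rank} $\SR(T)$ is the least value of $\codim X'+\codim Y'+\codim Z'$ such that $T$ vanishes on $X'\times Y'\times Z'$.
Its \textbf{analytic rank} $\AR(T)$ is defined by letting $q^{-\AR(T)}$ be the proportion of the pairs $(x,y)$ for which $T(x,y,\cdot)=0$.

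\begin{cor}\label{slice}
Every trilinear form $T$ over a finite field satisfies $\SR(T)\leq 3\AR(T)$.
\end{cor}

Linear bounds of this kind were first proved by Adiprasito, Kazhdan and Ziegler \cite{AKZ} and by Cohen and Moshkovitz \cite{CM}.
Lampert \cite{Lam} gave an elementary proof, and Chen and Ye \cite{CY} have just obtained a linear bound for the partition rank of forms of any order.
The constant $3$ is stated in \cite{AKZ}, but Moshkovitz and Zhu \cite{MZ2} report that the argument given there does not seem to yield it. They prove the inequality with the constant $3+\frac{2}{q-1}$, which is $5$ over $\F_2$.

\subsection{Structure of the article}

In Section \ref{secdecomp}, we average a classical rank inequality to obtain the Halving Lemma, from which Theorem \ref{decomp} and Corollary \ref{slice} follow.
Section \ref{seclarge} proves Theorem \ref{structure}(a).
It combines Flanders's lemma with a repeated passage to the matrices that annihilate a vector, a standard device in this subject. The accounting resembles that of the alternating-path proofs of Drisko's theorem on rainbow matchings \cite{Dri}.

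Flanders's lemma is false over small fields, so Section \ref{secsmall} takes another route.
We draw a random matrix of $\calV$ and many random vectors in its kernel, and we show that the matrices which annihilate those vectors have a cover of size close to $r$.
One half of the cover is controlled by the Halving Lemma, applied to the evaluation maps $M\mapsto My$. The other half is controlled by entropy.
The iterated passage to kernels and cokernels that we use there, and the sampling in the proof of Corollary \ref{slice}, come from \cite{Lam} and \cite{MZ1}.
Section \ref{secopt} deals with optimality.

\section{The decomposition theorem}\label{secdecomp}

\subsection{The Halving Lemma}

The next inequality is classical \cite{MS}. We include its short proof.

\begin{lemme}\label{three}
For all $A$ and $B$ in $\calL(E,F)$,
$$\rk B_A+\rk B^A\leq \rk B+\rk(A+B)-\rk A.$$
\end{lemme}

\begin{proof}
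Consider the linear maps
$$E\overset{\varphi}{\longrightarrow}\im A\times\im B\times\im(A+B)\overset{\psi}{\longrightarrow}F$$
given by $\varphi(x)=(Ax,Bx,(A+B)x)$ and $\psi(a,b,c)=a+b-c$.
As $\psi\varphi=0$, we have $\rk\varphi+\rk\psi\leq\rk A+\rk B+\rk(A+B)$.
Now $\Ker\varphi=\Ker A\cap\Ker B$, whence $\rk\varphi=\rk A+\rk B_A$.
Likewise $\im\psi=\im A+\im B$, whence $\rk\psi=\rk A+\rk B^A$.
\end{proof}

\begin{lemme}[Halving Lemma]\label{halving}
Assume that $\K$ is finite. Let $A$ and $B$ be independent and uniformly distributed in a linear subspace $\calV$ of $\calL(E,F)$. Then
\begin{equation}\label{eqhalf}
\E[\rk B_A]+\E[\rk B^A]\leq\mrk\calV.
\end{equation}
Consequently,
$$\E[\rk B_A^A]\leq\tfrac12\mrk\calV\qquad\text{and}\qquad \E[\rk B_A^A]\leq\mrk\calV-\E[\rk B_A].$$
\end{lemme}

\begin{proof}
Each of $A$, $B$ and $A+B$ is uniformly distributed in $\calV$, so \eqref{eqhalf} follows from Lemma \ref{three}.
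The other two inequalities hold because $\rk B_A^A\leq\min(\rk B_A,\rk B^A)$.
\end{proof}

\subsection{Proof of Theorem \ref{decomp}}

Let $A\in\calV$. A cover of $\calV_A$ is also a cover of $\calV$, and its size increases by $\codim\Ker A=\rk A$.
A cover of $\calV^A$ gives a cover of $\calV$ by taking an inverse image in $F$, and its size increases by $\dim\im A=\rk A$. Hence
\begin{equation}\label{eqnu}
\nu(\calV)\leq\rk A+\min\bigl(\nu(\calV_A),\nu(\calV^A)\bigr).
\end{equation}
We argue by induction on $\dim E+\dim F$. The result is obvious if $\calV=\{0\}$, so we assume that $\calV\neq\{0\}$.

\vskip 2mm
\noindent\textbf{Case 1: $\K$ is finite.} For $A\in\calV$, set
$$f(A):=\rk A+\mrk\calV_A+\mrk\calV^A.$$
A linear map sends the uniform distribution to the uniform distribution on its image.
Thus \eqref{eqhalf} says that the average of $f$ over $\calV$ is at most $2\mrk\calV$.
Since $f(0)=2\mrk\calV$, some \emph{non-zero} $A\in\calV$ satisfies $f(A)\leq 2\mrk\calV$.
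The induction hypothesis applies to $\calV_A$ and to $\calV^A$, and \eqref{eqnu} gives
$$\nu(\calV)\leq\rk A+2\min(\mrk\calV_A,\mrk\calV^A)\leq f(A)\leq 2\mrk\calV.$$
If $\calV$ is an $\overline{r}$-space with $r\geq1$, then $\mrk\calV<r$ because $0\in\calV$. Hence $\nu(\calV)\leq 2r-1$.

\vskip 2mm
\noindent\textbf{Case 2: $\K$ is infinite.} We may assume that $r=\rk\calV$. Choose $A\in\calV$ of rank $r$.
The matrices $B\in\calV$ that maximize $\rk B_A$ form a non-empty Zariski-open subset of $\calV$, and so do those that maximize $\rk B^A$.
Applying Lemma \ref{three} to a matrix in both sets, we find $\rk\calV_A+\rk\calV^A\leq r$.
Let $r'\leq r/2$ be the smaller of these two ranks.
If $r'=0$, then \eqref{eqnu} gives $\nu(\calV)\leq r$. Otherwise, \eqref{eqnu} and the induction hypothesis give $\nu(\calV)\leq r+2r'-1\leq 2r-1$.

This proves Theorem \ref{decomp}.

\subsection{Proof of Corollary \ref{slice}}

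Let $\Omega$ be the set of all $(x,y)\in X\times Y$ such that $T(x,y,\cdot)=0$, and let $(x,y)$ be uniformly distributed in $\Omega$.
Denote by $a(x)$ and $b(y)$ the ranks of the bilinear forms $T(x,\cdot,\cdot)$ and $T(\cdot,y,\cdot)$.
A given $x$ occurs in $q^{-a(x)}\#Y$ pairs of $\Omega$, so that
$$\E\bigl[q^{a(x)}\bigr]=\frac{\#X\,\#Y}{\#\Omega}=q^{\AR(T)}.$$
By convexity, $\E[a(x)]\leq\AR(T)$. Symmetrically, $\E[b(y)]\leq\AR(T)$.

Given $y$, the vector $x$ is uniformly distributed in a linear subspace $X_y$ of codimension $b(y)$ in $X$.
The forms $T(x',\cdot,\cdot)$, with $x'\in X_y$, make up a linear subspace of $\calL(Y,Z^*)$ with mean rank $\E[a(x)\mid y]$.
If $(G,H)$ covers that subspace, then $T$ vanishes on $X_y\times G\times H^\bot$. Theorem \ref{decomp} therefore gives
$$\SR(T)\leq b(y)+2\,\E[a(x)\mid y].$$
We conclude by averaging over $y$.

\section{The structure theorem over large fields}\label{seclarge}

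We use the following form of Flanders's lemma \cite[Lemma 1]{Fla}.

\begin{lemme}[Flanders]\label{flanders}
Over an infinite field, let $M$ be an element of maximal rank in a linear subspace $\calV$ of $\calL(E,F)$.
Then every element of $\calV$ maps $\Ker M$ into $\im M$.
\end{lemme}

Let $\overline{\K}$ be an algebraic closure of $\K$. We use a bar to denote the extension of scalars to $\overline{\K}$.
The following statement is more precise than Theorem \ref{structure}(a).

\begin{prop}\label{generic}
Let $\calV$ be a linear subspace of $\calL(E,F)$, and let $A\in\calV$ satisfy $\rk A=\rk\overline{\calV}$.
Then there are a linear subspace $H$ of $\im A$ and a linear subspace $\calW$ of $\calV$ such that
$$A\in\calW,\qquad \codim_\calV\calW=\dim H,\qquad\text{and}\qquad \bigl(A^{-1}(H),H\bigr)\ \text{covers}\ \calW.$$
\end{prop}

\begin{proof}
Set $r:=\rk A$. We argue by induction on $\dim E$.
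If $A$ is injective, we take $H=\{0\}$ and $\calW=\calV$.
Otherwise, choose $y\in\Ker A\setminus\{0\}$ and set
$$U:=\calV y,\qquad u:=\dim U,\qquad \calN:=\{M\in\calV\mid My=0\}.$$
Then $A\in\calN$, and $\calN$ has codimension $u$ in $\calV$.
Every $M\in\calN$ induces an operator $M':E/\K y\to F/U$. Let $\calN'$ be the space of those operators.
These constructions commute with the extension of scalars.

Let $M\in\overline{\calN}$ have rank $r$. As $y\in\Ker M$, Lemma \ref{flanders} applied to $\overline{\calV}$ shows that $\overline{U}\subset\im M$.
Hence $\rk M'=r-u$.
Such matrices $M$ form a Zariski-open subset of $\overline{\calN}$, which is dense because it contains $A$.
It follows that $\rk M'\leq r-u$ for all $M\in\overline{\calN}$. Thus
$$U\subset\im A\qquad\text{and}\qquad \rk A'=r-u=\rk\overline{\calN'}.$$
By induction, we obtain subspaces $H'\subset\im A'$ and $\calW'\subset\calN'$ that satisfy the conclusion for the pair $(\calN',A')$.
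Let $H$ be the inverse image of $H'$ in $F$, and $\calW$ be the inverse image of $\calW'$ in $\calN$.
Then $H\subset\im A$, $A\in\calW$ and
$$\codim_\calV\calW=u+\dim H'=\dim H.$$
Finally, $A^{-1}(H)$ is the inverse image of $(A')^{-1}(H')$ in $E$, so every element of $\calW$ maps it into $H$.
\end{proof}

Now let $\calV$ be an $\overline{r}$-space, with $\#\K>r$, and set $r':=\rk\calV$.
The minors of size $r'+1$ are homogeneous polynomials on $\calV$, of degree at most $\#\K$, which vanish at every point of $\calV$.
It is classical that such polynomials are zero. Hence $\rk\overline{\calV}=r'$, and Proposition \ref{generic} applies to any $A\in\calV$ of rank $r'$.
The resulting cover has size $(r'-\dim H)+\dim H=r'$, and $\calW$ has codimension $\dim H\leq r'$.
This proves Theorem \ref{structure}(a).

Note that the subspace may be required to contain any prescribed matrix of maximal rank.

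\section{The structure theorem over small fields}\label{secsmall}

Throughout this section, $\K=\F_q$ and $\calV$ is an $\overline{r}$-subspace of $\calL(E,F)$, with $r\geq 1$ and $\dim E=p$.
We set $m:=\lceil 2\log_2(2r)\rceil$, so that $2^m\geq 4r^2$.

We write $\Ent$ for the Shannon entropy, in base $q$.
We need the chain rule, and the fact that a random variable with values in a $d$-dimensional space has entropy at most $d$, with equality if it is uniformly distributed.

\subsection{Random kernel vectors}

Let $A$ be uniformly distributed in $\calV$.
Given $A$, let $y_1,y_2,\dots$ be independent and uniformly distributed in $\Ker A$. For $l\geq0$, set
$$\calN_l:=\{M\in\calV\mid My_1=\cdots=My_l=0\}.$$
We shall show that $\calN_{j+m}$ satisfies the conclusion of Theorem \ref{approx} with positive probability.
For $l\geq1$, define the non-negative numbers
$$u_l:=\E\bigl[\dim\calN_{l-1}\,y_l\bigr]\qquad\text{and}\qquad d_l:=p-\Ent(y_l\mid y_1,\dots,y_{l-1}).$$
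By the rank theorem, $\E[\codim_\calV\calN_l]=u_1+\cdots+u_l$.

\begin{lemme}\label{budget}
For every $k\geq 1$:
\begin{enumerate}[(i)]
\item $\sum_{i=1}^k(u_i+d_i)\leq kr$;
\item $u_k\leq r$;
\item the probability that $\codim_\calV\calN_k>kr+m$ is at most $2^{-m}$.
\end{enumerate}
\end{lemme}

\begin{proof}
We compute the entropy of $(A,y_1,\dots,y_k)$ in two ways. Revealing $A$ first, we find that it equals
$$\dim\calV+k\,\E[\dim\Ker A]\geq\dim\calV+k(p-r).$$
Revealing the vectors first, and using $A\in\calN_k$, we find that it is at most
$$\Ent(y_1,\dots,y_k)+\E[\dim\calN_k]=kp-\sum_{i=1}^k d_i+\dim\calV-\sum_{i=1}^k u_i.$$
This gives (i), and in particular $u_1\leq r$.
As $y_k$ and $y_1$ have the same distribution, $u_k\leq\E[\dim\calV y_k]=u_1$, which gives (ii).

Finally, consider a $k$-tuple of vectors whose annihilator in $\calV$ has codimension $c$.
The probability that $(y_1,\dots,y_k)$ equals this tuple is at most $q^{-c}\,q^{-k(p-r)}$.
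There are $q^{kp}$ tuples in all, so those with $c>kr+m$ have total probability at most $q^{-m}\leq 2^{-m}$.
\end{proof}

\subsection{Construction of a cover}

Here is the key estimate.

\begin{prop}\label{key}
For every $l\geq0$,
$$\E\bigl[\nu(\calN_{l+m})\bigr]\leq u_{l+1}+2(u_{l+1}-u_{l+2})+d_{l+m+1}+2.$$
\end{prop}

\begin{proof}
Set $\calW_0:=\calN_l$ and $H_0:=\{0\}$. For $i\geq 1$, define
$$\calW_i:=\{M\in\calW_{i-1}\mid My_{l+i}\in H_{i-1}\}\qquad\text{and}\qquad H_i:=H_{i-1}+\calW_{i-1}\,y_{l+i}.$$
Finally, set
$$G:=\{y\in E\mid \calW_m\,y\subset H_m\}.$$
Then $(G,H_m)$ covers $\calW_m$, and $\calN_{l+m}\subset\calW_m$.
Note that $\calW_i$ and $H_i$ depend only on $y_1,\dots,y_{l+i}$. In particular, $G$ depends only on $y_1,\dots,y_{l+m}$.

\vskip 2mm
\noindent\textbf{Step 1: The dimension of $H_m$.}
For $i\geq0$ and $y\in E$, consider the evaluation map
$$\Phi_i(y):\calW_i\longrightarrow F/H_i,\qquad M\longmapsto My+H_i,$$
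which depends linearly on $y$.
For $i\geq1$, the operator $\Phi_{i-1}(y_{l+i})$ has kernel $\calW_i$ and image $H_i/H_{i-1}$. Set
$$\rho_i:=\E\bigl[\rk\Phi_{i-1}(y_{l+i})\bigr]=\E[\dim H_i-\dim H_{i-1}].$$
Let us condition on $A,y_1,\dots,y_{l+i-1}$. Then
$$P:=\Phi_{i-1}(y_{l+i})\qquad\text{and}\qquad Q:=\Phi_{i-1}(y_{l+i+1})$$
are independent and uniformly distributed in the linear space of operators $\Phi_{i-1}(\Ker A)$.
Moreover, $Q_P^P$ is identified with $\Phi_i(y_{l+i+1})$.
Applying the Halving Lemma and then averaging, we obtain
$$\rho_{i+1}\leq\rho_i/2\qquad\text{for all $i\geq1$.}$$
For $i=1$, we have $\rho_1=u_{l+1}$. We also have $\calW_1=\calN_{l+1}$, so that $\E[\rk Q_P]=u_{l+2}$.
The last inequality of the Halving Lemma thus gives $\rho_2\leq u_{l+1}-u_{l+2}$. Therefore
\begin{equation}\label{eqH}
\E[\dim H_m]=\rho_1+\cdots+\rho_m\leq\rho_1+2\rho_2\leq u_{l+1}+2(u_{l+1}-u_{l+2}).
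\end{equation}
Furthermore, $y_{l+m+1}\notin G$ if and only if $\Phi_m(y_{l+m+1})\neq0$. By Lemma \ref{budget}(ii),
\begin{equation}\label{eqP}
\Pr[y_{l+m+1}\notin G]\leq\rho_{m+1}\leq 2^{-m}r\leq\frac1{4r}\cdot
\end{equation}

\noindent\textbf{Step 2: The codimension of $G$.}
We now condition on a value of $(y_1,\dots,y_{l+m})$, but no longer on $A$. This fixes $G$, $H_m$ and $\calW_m$.
Let $\pi$ be the conditional probability that $y_{l+m+1}\notin G$, and let $p-d$ be the entropy of the conditional distribution of $y_{l+m+1}$.
That distribution is a mixture of uniform distributions on subspaces of dimension at least $p-r$. It gives mass at most $q^{r-p}$ to each vector, and hence $0\leq d\leq r$.

Revealing first whether $y_{l+m+1}$ belongs to $G$, we find
$$p-d\leq 1+(1-\pi)\dim G+\pi p,$$
that is, $(1-\pi)\codim G\leq d+1$.
If $\pi\leq\frac12$, it follows that $\codim G\leq 2(r+1)\leq 4r$, and then that $\codim G\leq d+1+4r\pi$. So, in that case,
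\begin{equation}\label{eqpoint}
\nu(\calW_m)\leq\dim H_m+d+1+4r\pi.
\end{equation}
If $\pi>\frac12$, then \eqref{eqpoint} still holds, because $\nu(\calW_m)\leq 2r$ by Theorem \ref{decomp}.

It remains to average \eqref{eqpoint} over $(y_1,\dots,y_{l+m})$.
The average of $d$ is $d_{l+m+1}$, and that of $4r\pi$ is at most $1$ by \eqref{eqP}.
Since $\nu(\calN_{l+m})\leq\nu(\calW_m)$, we conclude with \eqref{eqH}.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}

Set $k:=j+m$. For $0\leq l<j$, we have $\calN_k\subset\calN_{l+m}$.
Summing the inequalities of Proposition \ref{key} over those $l$, and using points (i) and (ii) of Lemma \ref{budget}, we get
$$j\,\E[\nu(\calN_k)]\leq\sum_{i=1}^{j}u_i+2(u_1-u_{j+1})+\sum_{i=m+1}^{k}d_i+2j\leq kr+2r+2j.$$
In other words,
$$\E[\nu(\calN_k)]\leq\beta,\qquad\text{where}\quad\beta:=r+2+\frac{(m+2)r}{j}\cdot$$
Call an outcome \emph{good} when $\codim_\calV\calN_k\leq kr+m$.
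By Lemma \ref{budget}(iii), good outcomes have total probability at least $1-2^{-m}$.
Suppose that $\nu(\calN_k)>\beta+1$ for all of them. Then $\beta+1<2r$ by Theorem \ref{decomp}, and hence
$$\E[\nu(\calN_k)]\geq(1-2^{-m})(\beta+1)\geq\beta+1-2^{-m}\cdot 2r>\beta,$$
which is absurd. So $\nu(\calN_k)\leq\beta+1$ for some good outcome, and Theorem \ref{approx} is proved.

\subsection{Proof of Theorem \ref{structure}(b)}

The excess that is left by Theorem \ref{approx} will be removed one unit at a time.

\begin{lemme}\label{onestep}
Let $\calW$ be an $\overline{r}$-space over $\F_q$ such that $k:=\nu(\calW)>r$.
Then $\calW$ has a $(k-1)$-decomposable subspace of codimension less than $k$.
\end{lemme}

\begin{proof}
Let $(G,H)$ be a cover of $\calW$ with size $k$, and set $s:=\dim H$ and $t:=\codim G$.
Every $M\in\calW$ induces operators $G\to H$ and $E/G\to F/H$, and the sum of their ranks is at most $\rk M<s+t$.
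So the first one is not surjective, or the second one is not injective.
Accordingly, either $M$ maps $G$ into a hyperplane of $H$, or it maps into $H$ some subspace that includes $G$ as a hyperplane.

Thus $\calW$ is a union of $(k-1)$-decomposable subspaces, whose number is at most
$$\frac{q^s-1}{q-1}+\frac{q^t-1}{q-1}\leq q^s+q^t-2<q^{k}.$$
One of them has more than $q^{-k}\#\calW$ elements.
\end{proof}

For infinite fields, Theorem \ref{structure}(b) follows from (a).
For a finite field, start from the subspace given by Theorem \ref{approx}, and apply Lemma \ref{onestep} until an $r$-decomposable subspace is reached.
At most $3+(m+2)r/j$ steps are needed. By Theorem \ref{decomp}, each of them adds less than $2r$ to the codimension.
The total codimension is therefore at most
$$(j+m)r+m+6r+\frac{2(m+2)r^2}{j}\cdot$$
With $j:=\bigl\lceil\sqrt{2(m+2)r}\,\bigr\rceil$, this is at most
$$2r\sqrt{2(m+2)r}+(2m+7)r.$$
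Set $L:=\log_2(2r)$, so that $1\leq L\leq r$ and $m\leq 2L+1$.
The first term is at most $2\sqrt{10}\,r\sqrt{rL}\leq 7r\sqrt{rL}$, and the second one is at most $13Lr\leq 13r\sqrt{rL}$.
This completes the proof of Theorem \ref{structure}.

\section{Optimality}\label{secopt}

\subsection{The codimension in the structure theorem}

\begin{prop}
Let $r\geq6$ be even, and let $\calV$ be the $\overline{r}$-space of all alternating matrices of size $n:=r+1$ over an arbitrary field.
Then every $r$-decomposable subspace of $\calV$ has codimension at least $r$.
\end{prop}

\begin{proof}
Viewed as bilinear forms, the elements of such a subspace vanish on some product $G\times G'$ with $\dim G+\dim G'\geq n+1$.
By shrinking and exchanging $G$ and $G'$, we may assume that $a:=\dim G$ and $b:=\dim G'$ satisfy $a+b=n+1$ and $1\leq a\leq b$.
Set $c:=\dim(G\cap G')$.
In a basis adapted to $G$ and $G'$, one sees that the restrictions of the alternating forms to $G\times G'$ make up a space of dimension $ab-\binom{c+1}{2}$.
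Since $c\leq a$, the codimension of our subspace is at least
$$a(n+1-a)-\frac{a(a+1)}{2}\cdot$$
This is a concave function of $a$. It equals $n-1$ at $a=1$, and $\frac{n^2-1}{8}\geq n-1$ at $a=\frac{n+1}{2}$.
\end{proof}

\subsection{The factor $2$ in the decomposition theorem}

The following two examples are known.

Over $\F_2$, consider the diagonal matrices whose $2^k-1$ diagonal entries are the values, at a point $x\in\F_2^k$, of all the non-zero linear forms.
They form a linear space $\calV$ in which every non-zero matrix has rank $r=2^{k-1}$.
The space $\overline{\calV}$ contains an invertible matrix, and covers survive the extension of scalars. Hence
$$\nu(\calV)=2^k-1=2r-1=2\mrk\calV,$$
and both bounds of Theorem \ref{decomp} are attained.

The second example is due to Derksen and Makam \cite{DM}; here is a verification that is valid over any field.
Let $\calV$ be the space of the operators $x\wedge\cdot$ from $\Lambda^k(\K^{2k+1})$ to $\Lambda^{k+1}(\K^{2k+1})$, with $x\in\K^{2k+1}$.
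Its rank is $r=\binom{2k}{k}$.
Order the standard basis vectors $e_S$ of the exterior powers by the value of $\sum_{i\in S}2^i$.
If a vector $g$ has leading term $e_S$ and $i\notin S$, then $e_i\wedge g$ has leading term $e_{S\cup\{i\}}$, up to scalars.
The inclusion graph between the subsets of size $k$ and those of size $k+1$ is regular.
By counting leading terms, we deduce that $\dim H\geq\dim G$ for every cover $(G,H)$ of $\calV$. Thus
$$\nu(\calV)=\binom{2k+1}{k}=\frac{2k+1}{k+1}\,r,$$
and the factor $2$ cannot be lowered over any field.

\subsection{Final comments}

Theorem \ref{structure}(a) and Theorem \ref{decomp} are sharp, but we do not claim that Theorem \ref{structure}(b) is.
We know no $\overline{r}$-space, over any field, that requires codimension greater than $r$.
Whether codimension $O(r)$ always suffices over a fixed finite field is a question that we have not been able to settle.
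Our argument loses at one identifiable place: it only shows that the excess $\nu(\calN_{j+m})-r$ is $O(r\log(2r)/j)$ on average, up to an additive constant.
If that bound could be made to decay geometrically in $j$, the same proof would give a codimension that is linear in $r$ up to logarithmic factors.

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan, T. Ziegler, On the Schmidt and analytic ranks for trilinear forms, arXiv:2102.03659.

\bibitem{Atk} M. D. Atkinson, Primitive spaces of matrices of bounded rank II, \emph{J. Austral. Math. Soc. Ser. A} \textbf{34} (1983), 306--315.

\bibitem{ALlarge} M. D. Atkinson, S. Lloyd, Large spaces of matrices of bounded rank, \emph{Quart. J. Math. Oxford (2)} \textbf{31} (1980), 253--262.

\bibitem{ALprim} M. D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank, \emph{J. Austral. Math. Soc. Ser. A} \textbf{30} (1981), 473--482.

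\bibitem{Bea} L. B. Beasley, Null spaces of spaces of matrices of bounded rank, in \emph{Current Trends in Matrix Theory}, Elsevier, 1987, 45--50.

\bibitem{CY} Q. Chen, K. Ye, Partition rank and analytic rank over finite field, arXiv:2611.30721.

\bibitem{CM} A. Cohen, G. Moshkovitz, Structure vs.\ randomness for bilinear maps, \emph{Discrete Anal.} (2022).

\bibitem{DM} H. Derksen, V. Makam, On non-commutative rank and tensor rank, \emph{Linear Multilinear Algebra} \textbf{66} (2018), 1069--1084.

\bibitem{Dieu} J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables, \emph{Arch. Math.} \textbf{1} (1949), 282--287.

\bibitem{Dri} A. A. Drisko, Transversals in row-Latin rectangles, \emph{J. Combin. Theory Ser. A} \textbf{84} (1998), 181--195.

\bibitem{EH} D. Eisenbud, J. Harris, Vector spaces of matrices of low rank, \emph{Adv. Math.} \textbf{70} (1988), 135--155.

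\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{FR} M. Fortin, C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} \textbf{52} (2004).

\bibitem{HL} H. Huang, J. M. Landsberg, On linear spaces of matrices of bounded rank, arXiv:2306.14428.

\bibitem{Lam} A. Lampert, Slice rank and analytic rank for trilinear forms, preprint, 2024.

\bibitem{MS} G. Marsaglia, G. P. H. Styan, Equalities and inequalities for ranks of matrices, \emph{Linear Multilinear Algebra} \textbf{2} (1974), 269--292.

\bibitem{Mes} R. Meshulam, On the maximal rank in a subspace of matrices, \emph{Quart. J. Math. Oxford (2)} \textbf{36} (1985), 225--229.

\bibitem{MZ1} G. Moshkovitz, D. G. Zhu, Quasi-linear relation between partition and analytic rank, arXiv:2211.05780.

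\bibitem{MZ2} G. Moshkovitz, D. G. Zhu, Schur complements for tensors and multilinear commutative rank, arXiv:2603.11038.

\bibitem{dSP1} C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank, arXiv:1004.0298.

\bibitem{dSP2} C. de Seguins Pazzis, Large spaces of bounded rank matrices revisited, \emph{Linear Algebra Appl.} \textbf{504} (2016), 124--189.

\end{thebibliography}

\end{document}
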